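\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\LL}{\mathcal{L}(A,\mu)}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\esi}{\trianglelefteq}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\1}{\mathbf{1}}

\title[Optimal constants in Hellinger oracle inequalities]{Optimal constants in Hellinger oracle inequalities for the conditional density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the best leading constants in oracle inequalities for the squared Hellinger loss, when a conditional density is estimated from an at most countable family of candidates. The constant is $2+\sqrt2$ for selection with exponential deviation bounds, $3$ for randomized selection in expectation, and $2$ for aggregation. Each is attained up to an arbitrary $\eps>0$ with a remainder of order $1/(\eps n)$, and this dependence on $\eps$ is optimal. Nothing is assumed on the conditional density or on the design. For two candidates, the first result identifies the optimal slack factor of robust Hellinger tests. We also obtain a model selection theorem for linear spaces that has leading constant $2+\eps$, contains no logarithm of the sample size, and holds for every design.
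\end{abstract}
\maketitle

\section{Introduction}

We observe $n$ independent copies $(X_i,Y_i)_{1\le i\le n}$ of a pair with values in $\XX\times\YY$. The law $P_X$ of $X_i$ is unknown and arbitrary. Given $X_i=x$, the variable $Y_i$ has density $s(x,\cdot)$ with respect to a known $\sigma$-finite measure $\mu$. We wish to estimate $s$ on a measurable set $A\subset\XX\times\YY$ for the loss
$$h^2(s,f)=\frac12\int_A\left(\sqrt{s(x,y)}-\sqrt{f(x,y)}\right)^2\d P_X(x)\d\mu(y).$$
Ordinary density estimation is the case where $\XX$ is a single point.

Consider an at most countable family $S$ of candidates, with weights $\Delta$ such that $\sum_{f\in S}e^{-\Delta(f)}\le1$. The main theorem of \citet{Sart} provides $\hat s\in S$ such that, for all $\xi>0$ and with probability at least $1-e^{-\xi}$,
\begin{equation}\label{eq:old}
h^2(s,\hat s)\le \inf_{f\in S}\left\{C_1h^2(s,f)+C_2\frac{\Delta(f)+\xi}{n}\right\},
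\end{equation}
where $C_1,C_2$ are universal. For equal weights, the proof given there allows any $C_1>5+4\sqrt2$. This result belongs to a line of work on robust tests that includes \citet{Birge} and \citet{Baraud}, and that led to the $\rho$-estimators of \citet{BBS} and \citet{BB}. When $s$ stays away from $S$, the bound is governed by $C_1$ for large $n$. It is therefore natural to ask for the best value of this constant.

The corresponding question has been answered for the total variation distance. The best factor is $3$ when the estimator must belong to $S$ and $2$ otherwise, with a remainder of order $\sqrt{\log|S|/n}$; see \citet{BKM}, and \citet{Aamand} for the present state of that subject. For the Hellinger loss, the answer was not known even for two densities, as far as we are aware. The test of \citet{Baraud} finds the better of two densities when the ratio of their losses exceeds $3+2\sqrt2$. \citet{MBS} proved that no test can do so below $2+\sqrt2$, showed that this value is attained for densities with disjoint supports, and left the general case open.

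We close this gap, for any number of candidates and for conditional densities. There turn out to be three different constants.
\begin{center}
\begin{tabular}{llc}
Estimator & Type of bound & Best leading constant\\ \hline
element of $S$ & in deviation, as in (\ref{eq:old}) & $2+\sqrt2$\\
element of $S$, possibly randomized & in expectation & $3$\\
arbitrary, or a mixture of elements of $S$ & in deviation or in expectation & $2$
\end{tabular}
\end{center}
In each case we reach the constant up to $\eps$ with $C_2$ of order $1/\eps$, and we prove that this order is necessary. In particular, $\eps$ cannot be set to zero.

Our second result concerns linear models for $\sqrt s$. Theorem~5 of \citet{Sart} selects among linear spaces $V$ at the price $\dim V\log n/n$. It requires a bounded design density, and the bound on this density multiplies the bias. The results of \citet{BB} for VC-type models and the well-specified entropy bounds of \citet{BFR} allow general designs, but carry logarithmic factors on parametric models. The same is true of the deviation bound of \citet{MVZ} for the related problem of distribution-free linear regression. We remove both the logarithm and the assumption on the design, and we obtain the leading constant $2+\eps$.

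The paper is organized as follows. Section~\ref{sec:points} describes the three procedures, their oracle inequalities and the lower bounds. Section~\ref{sec:models} deals with model selection, and Section~\ref{sec:proofs} contains the proofs.

We end this introduction with some notation. Functions on $\XX\times\YY$ are measurable and vanish outside $A$. We put $u=\sqrt s\,\1_A$ and
$$\langle g,g'\rangle_x=\int g(x,y)g'(x,y)\d\mu(y),\qquad \|g\|_x^2=\langle g,g\rangle_x,\qquad \|g\|^2=\int\|g\|_x^2\d P_X(x).$$
The set $\LL$ consists of the functions $f\ge0$ such that $\|\sqrt f\|_x\le1$ for all $x$. For such $f$, we have $\|u-\sqrt f\|_x^2\le2$ and $h^2(s,f)=\frac12\|u-\sqrt f\|^2\le1$. The positive and negative parts of $t$ are $t_+$ and $t_-$, and $K(q,\pi)$ is the Kullback--Leibler divergence of $q$ from $\pi$. The letters $L,C,C'$ denote positive universal constants, whose values may differ from one place to another.

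\section{Selection and aggregation among points}\label{sec:points}

In this section $S$ is an at most countable subset of $\LL$, and $\Delta$ satisfies $\sum_{f\in S}e^{-\Delta(f)}\le1$. By Proposition~2 of \citet{Sart}, there is no loss in taking the candidates in $\LL$. We fix $\eps\in(0,1]$ and set $\eta=\eps/2500$. We have made no attempt to optimize the numerical constants in the remainder terms.

\subsection{A weighting scheme}\label{sec:scheme}
The three procedures are instances of one recursion. Let $\pi$ be a probability on an index set $\Theta$, and let $w_1=\pi$. At step $i$, we use the current probability $w_i$ to choose, for each $\theta\in\Theta$, a function $v_{i,\theta}\ge0$ on $\XX\times\YY$ and a function $\beta_{i,\theta}$ on $\XX$ such that
\begin{equation}\label{eq:beta}
|\beta_{i,\theta}(x)|\le2\quad\text{and}\quad\int\beta_{i,\theta}(x)\d w_i(\theta)\le0\qquad\text{for all }x\in\XX.
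\end{equation}
We set $r_i=\int v_{i,\theta}\d w_i(\theta)$, and we let $w_{i+1}$ be the probability proportional to $F_{i,\theta}\d w_i(\theta)$, where
\begin{equation}\label{eq:update}
F_{i,\theta}=\left(1-\eta+\eta\,\frac{v_{i,\theta}}{r_i}(X_i,Y_i)\right)^{1/2}\bigl(1+\eta\beta_{i,\theta}(X_i)\bigr)^{1/2}.
\end{equation}
The ratio $v_{i,\theta}/r_i$ is taken to be $1$ where $r_i=0$. For every $x$, the mixtures formed below are finite for $\mu$-almost all $y$. We give them the value $0$ at the remaining points.

Apart from the square root, the first factor of (\ref{eq:update}) is the Soft-Bayes update of \citet{OLL}, which derives from the Prod algorithm of \citet{CMS}. Averaging over the steps, as we shall do, is the device behind progressive mixtures \citep{Yang}. What is new is the choice of the functions $v_{i,\theta}$ and $\beta_{i,\theta}$, and the analysis for a misspecified Hellinger loss.

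\subsection{Selection rule and main theorem}
Take $\Theta=S^2$ and $\pi(f,f')\propto e^{-\Delta(f)-\Delta(f')}$. For $\theta=(f,f')$, run the scheme with
$$v_{i,\theta}=v_\theta=\frac{\bigl((2+\sqrt2)\sqrt f-\sqrt{f'}\bigr)_+}{1+\sqrt2},\qquad\beta_{i,\theta}(x)=\langle r_i,r_i-v_\theta\rangle_x.$$
Define
$$\Psi(g,r)=g^2+r\bigl((1+\sqrt2)r-2g\bigr)_+,\qquad\gamma(f)=\frac1{2n}\sum_{i=1}^n\int\Psi\left(\sqrt{f(X_i,y)},r_i(X_i,y)\right)\d\mu(y).$$
Our estimator $\hat s$ is a minimizer over $S$ of
\begin{equation}\label{eq:crit}
\gamma(f)+\frac{9\Delta(f)}{2\eta n}.
\end{equation}
A minimizer exists, because $\gamma\ge0$ and the sets $\{\Delta\le t\}$ are finite.

\medskip\noindent\textbf{Remarks.} Two facts explain this rule. First, the scheme ensures that $r_i$ is, on average over $i$ and up to small errors, no farther from each $v_\theta$ than $u$ is. This is a Hellinger counterpart of the approach of \citet{BKM} to total variation. Second, for every function $r\ge0$ and every $\theta=(f,f')$,
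\begin{multline*}
\|u-\sqrt{f'}\|_x^2-(2+\sqrt2)\|u-\sqrt f\|_x^2\le(1+\sqrt2)\left(\|r-v_\theta\|_x^2-\|u-v_\theta\|_x^2\right)\\
+\int\left(\Psi(\sqrt{f'},r)-\Psi(\sqrt f,r)\right)(x,y)\d\mu(y).
\end{multline*}
All the pairwise comparisons are thus expressed through one score $\gamma$. A tournament between tests can have cycles, and breaking them enlarges the constant. Minimizing a score avoids this loss.

\begin{thm}\label{thm:main}
Let $\hat s\in S$ minimize (\ref{eq:crit}). For all $s$, $P_X$ and $\xi>0$,
$$\P\left[h^2(s,\hat s)\le\inf_{f\in S}\left\{(2+\sqrt2+\eps)\,h^2(s,f)+L\,\frac{\Delta(f)+\xi}{\eps n}\right\}\right]\ge1-e^{-\xi},$$
where $L$ is universal.
\end{thm}

By conditioning, the theorem also applies to a family of estimators built on an independent sample. With two candidates, it gives the following test.

\begin{cor}\label{cor:test}
Let $f_0,f_1\in\LL$ and $t>2+\sqrt2$. There is a test that returns $j$ with probability at least $1-2\exp(-a_t\,nh^2(f_0,f_1))$ whenever $t\,h^2(s,f_j)\le h^2(s,f_{1-j})$. The constant $a_t>0$ depends only on $t$.
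\end{cor}

Indeed, take $\Delta=\log2$ and $\eps<t-2-\sqrt2$. On the event of Theorem~\ref{thm:main}, a wrong choice implies
$$\left(1-\frac{2+\sqrt2+\eps}{t}\right)h^2(s,f_{1-j})\le L\,\frac{\log 2+\xi}{\eps n},$$
whereas $h^2(s,f_{1-j})\ge h^2(f_0,f_1)/4$. Together with the lower bound of \citet{MBS}, this shows that the optimal slack factor in their problem equals $2+\sqrt2$.

\subsection{Randomized selection}
A smaller constant is possible in expectation. Take $\Theta=S$ and $\pi(f)\propto e^{-\Delta(f)}$. Put $\bar g_i=\sum_fw_i(f)\sqrt f$ and $\bar f_i=\sum_fw_i(f)f$, and run the scheme with
$$v_{i,f}=\tfrac12\bigl(3\sqrt f-\bar g_i\bigr)_+,\qquad\beta_{i,f}(x)=\int\left(v_{i,f}\,r_i+\tfrac12\bar f_i-\tfrac32f\right)(x,y)\d\mu(y).$$

\begin{thm}\label{thm:random}
Let $\hat s\in S$ be drawn from the distribution $n^{-1}\sum_{i=1}^nw_i$. For all $s$ and $P_X$,
$$\E\left[h^2(s,\hat s)\right]\le\inf_{f\in S}\left\{(3+\eps)\,h^2(s,f)+L\,\frac{\Delta(f)}{\eps n}\right\}.$$
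\end{thm}

\subsection{Aggregation}
We now allow mixtures. In view of Section~\ref{sec:models}, we consider any jointly measurable family $(f_\theta)_{\theta\in\Theta}$ in $\LL$ and any probability $\pi$ on $\Theta$. Run the scheme with
$$v_{i,\theta}=f_\theta,\qquad\beta_{i,\theta}(x)=\int(r_i-f_\theta)(x,y)\d\mu(y).$$

\begin{thm}\label{thm:agg}
Let $\hat s=n^{-1}\sum_{i=1}^nr_i$. For all $s$ and $P_X$, every probability $q$ on $\Theta$ and every $\xi>0$,
$$\P\left[h^2(s,\hat s)\le(2+\eps)\int h^2(s,f_\theta)\d q(\theta)+L\,\frac{K(q,\pi)+\xi}{\eps n}\right]\ge1-e^{-\xi}.$$
The same bound, without $\xi$, holds for $\E[h^2(s,\hat s)]$.
\end{thm}

With $\Theta=S$, $\pi\propto e^{-\Delta}$ and $q$ a Dirac mass, we obtain (\ref{eq:old}) with $C_1=2+\eps$. The estimator is a mixture of the candidates, and so it is a conditional density whenever they are. This contrasts with total variation, where mixtures only reach the factor $3-2/|S|$ \citep[see][]{Aamand}.

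\subsection{Optimality}
The lower bounds already hold in density estimation. We write $h^2(s,S)=\inf_{f\in S}h^2(s,f)$, and we allow estimators to be randomized.

\begin{thm}\label{thm:lower}
Let $\XX$ be a single point, $\YY=[0,1)$, $A=\XX\times\YY$, and let $\mu$ be the Lebesgue measure. Let $\eps\in(0,1/8]$.
\begin{enumerate}
\item There is a set $S$ of two densities such that, for every $n$ and every estimator $\hat s\in S$, some density $s$ satisfies
$$\P\left[h^2(s,\hat s)\ge(2+\sqrt2+\eps)\,h^2(s,S)+\eps\right]\ge\tfrac15e^{-5n\eps^2}.$$
\item For every $n$ large enough in terms of $\eps$, there is a finite set $S$ of at least two densities such that, for every estimator $\hat s\in\LL$, some density $s$ satisfies
$$\E\left[h^2(s,\hat s)\right]\ge(2+\eps)\,h^2(s,S)+\frac{\log|S|}{256\,\eps n}.$$
If $\hat s$ takes its values in $S$, then $2+\eps$ may be replaced by $3+\eps$.
\end{enumerate}
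\end{thm}

Suppose that a selection rule satisfies (\ref{eq:old}) with $C_1\le2+\sqrt2+\eps$. Taking $\xi=5n\eps^2+2$ in the first part and letting $n\to\infty$ gives $C_2\ge1/(5\eps)$. The second part plays the same role for Theorems~\ref{thm:random} and~\ref{thm:agg}. Hence neither the three constants nor the factors $1/\eps$ can be improved. The first part is a quantitative version of the lower bound of \citet{MBS}. Like them and \citet{BKM}, we hide part of the mass of $s$ in thin random spikes.

\section{Model selection}\label{sec:models}

We call a model any linear space $V$, of finite dimension $\dim V\ge1$, of functions $g$ such that $\|g\|_x<\infty$ for all $x$. Its bias is
$$b(V)=\frac12\inf_{g\in V}\|u-g\|^2.$$

\begin{thm}\label{thm:models}
Let $\V$ be an at most countable collection of models, let $\sum_{V\in\V}e^{-\Delta(V)}\le1$, and let $\eps\in(0,1]$. There is an estimator $\hat s\in\LL$ such that, for all $s$, $P_X$ and $\xi>0$,
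$$\P\left[h^2(s,\hat s)\le\inf_{V\in\V}\left\{(2+\eps)\,b(V)+L\,\frac{\Delta(V)+\dim V\log(e/\eps)+\xi}{\eps n}\right\}\right]\ge1-e^{-\xi},$$
where $L$ is universal. In particular, the choice $\eps=1$ gives
$$\E\left[h^2(s,\hat s)\right]\le\inf_{V\in\V}\left\{3\,b(V)+C\,\frac{\Delta(V)+\dim V}{n}\right\}.$$
\end{thm}

If $P_X$ has a density bounded by $\kappa$ with respect to a measure $\nu$, then $2b(V)$ is at most $\kappa$ times the squared distance from $u$ to $V$ in $\mathbb L^2(\nu\otimes\mu)$. We thus recover Theorem~5 of \citet{Sart}, with $\dim V$ in place of $\dim V\log n$. The same replacement can be made in the quantity $\eps_{\mathcal F}$ from which the rates in Section~3.2 of that paper are derived.

Applying Theorem~\ref{thm:lower} to the lines $V=\R\sqrt f$ shows that the constant $2$ is again optimal. We do not know whether the factor $\log(e/\eps)$ is needed. The estimator involves all the subsets of half of the sample, so its interest is theoretical.

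The proof uses half of the data to build a prior that is concentrated near the best element of each model, and applies Theorem~\ref{thm:agg} to the other half. Localizing before aggregating is also how \citet{CLMQZ} remove a logarithm in mixture density estimation. Here the norm $\|\cdot\|$ is unknown and need not be comparable with its empirical version. We deal with this through leverage scores, in the spirit of \citet{FW}. In addition, the best element of $V$ may be very large at a few design points. We therefore average the prior over all subsamples: avoiding $k$ unknown bad points then costs only $k\log2$ in divergence.

\section{Proofs}\label{sec:proofs}

Following \citet{KGE}, we write $U\esi U'$ when $\E[e^{U-U'}]\le1$. This relation implies $\P[U>U'+\xi]\le e^{-\xi}$, and also $\E[U]\le\E[U']$ for integrable variables. By H\"older's inequality, it is preserved under convex combinations and under multiplication by a number in $[0,1]$. If $U_i,U'_i$ are adapted and $U_i\esi U'_i$ conditionally on the past for each $i$, then $\sum_iU_i\esi\sum_iU'_i$.

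\subsection{Analysis of the weighting scheme}
For $v,r\ge0$, let
$$\phi(v,r)=\frac{v-r}{(1-\eta)r+\eta v}\quad\text{if }r>0,\qquad\phi(v,0)=0.$$
For a function $H$ on $\XX$, write $\bar H=\int H\d P_X$. Put $a=1-420\eta$, so that $a\in[4/5,1]$.

\begin{lemma}\label{lem:core}
Assume (\ref{eq:beta}). Let $q$ be a probability on $\Theta$ with $K(q,\pi)<\infty$, and set
$$D_i(x)=\int\left[\int\bigl(\phi(v_{i,\theta},r_i)\,u^2\bigr)(x,y)\d\mu(y)+\beta_{i,\theta}(x)-\eta\beta^2_{i,\theta}(x)\right]\d q(\theta).$$
Let $\lambda\in[1/3,1]$ and $c\in[0,7/2]$. Let $H_i,H_i':\XX\to[0,2]$ and $\Gamma_i:\XX\to\R$ be functions that depend on the data only through $w_i$ and satisfy
\begin{equation}\label{eq:cond}
D_i\ge\lambda(H_i-cH_i'-\Gamma_i)-40\eta(H_i+H_i').
\end{equation}
Then
$$\frac\eta3\sum_{i=1}^n\Bigl[a\bigl(\bar H_i-(c+\eps)\bar H_i'\bigr)-\Gamma_i(X_i)\Bigr]\esi2K(q,\pi).$$
\end{lemma}

\begin{proof}
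By (\ref{eq:beta}) and the Cauchy--Schwarz inequality, $\int F_{i,\theta}\d w_i(\theta)\le1$. Hence $\d w_{n+1}/\d\pi\ge\prod_iF_{i,\theta}$. Put $N_i=\int\log F_{i,\theta}^2\d q(\theta)$. Since $K(q,w_{n+1})\ge0$, we get
\begin{equation}\label{eq:N}
\sum_{i=1}^nN_i\le2K(q,\pi).
\end{equation}
We have $(1-\eta+\eta v/r)^{-1}=1-\eta\phi(v,r)$, and $\log(1+z)\ge z-z^2$ for $|z|\le1/2$. Let $\mathcal F_{i-1}$ be generated by the first $i-1$ observations. Jensen's inequality with respect to $q$, followed by $1-z\le e^{-z}$, gives
$$\E\left[e^{-N_i}\mid\mathcal F_{i-1},X_i\right]\le e^{-\eta D_i(X_i)}.$$
Let $G_i=\lambda(H_i-cH_i')-40\eta(H_i+H_i')$. Then $|G_i|\le5(H_i+H_i')$, so that $\eta|G_i|\le1$ and $G_i^2\le100(H_i+H_i')$. Using (\ref{eq:cond}) and the bound $e^{-z}\le1-z+z^2$ for $|z|\le1$, we obtain
$$\E\left[e^{-N_i-\eta\lambda\Gamma_i(X_i)}\mid\mathcal F_{i-1}\right]\le\int e^{-\eta G_i}\d P_X\le\exp\left(-\eta\bar G_i+100\eta^2(\bar H_i+\bar H_i')\right).$$
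Moreover,
$$\bar G_i-100\eta(\bar H_i+\bar H_i')\ge\lambda\bigl[a\bar H_i-(c+420\eta)\bar H_i'\bigr]\ge\lambda a\bigl[\bar H_i-(c+\eps)\bar H_i'\bigr],$$
because $\lambda\ge1/3$ and $420\eta(1+c+\eps)\le\eps$. It follows that
$$\eta\lambda\sum_{i=1}^n\Bigl[a\bigl(\bar H_i-(c+\eps)\bar H_i'\bigr)-\Gamma_i(X_i)\Bigr]\esi\sum_{i=1}^nN_i.$$
We conclude by using (\ref{eq:N}) and multiplying by $1/(3\lambda)\le1$.
\end{proof}

Since $w_i$ is equivalent to $\pi$, at a point where $r_i=0$ we have $v_{i,\theta}=0$ for $q$-almost all $\theta$ (outside the null sets mentioned in Section~\ref{sec:scheme}). The next lemma therefore covers all the cases that we need. In Lemmas~\ref{lem:phi} and~\ref{lem:psi}, the letters denote non-negative real numbers.

\begin{lemma}\label{lem:phi}
If $r>0$ or $v=r=0$, then
\begin{align}
u^2\phi(v,r)&\ge v(v-r)-\frac{(u-v)^2}{1-\eta},\label{eq:phi1}\\
u^2\phi(v,r)+r-v&\ge(u-\sqrt r)^2-\frac{2-\eta}{1-\eta}\,(u-\sqrt v)^2.\label{eq:phi2}
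\end{align}
\end{lemma}

\begin{proof}
The case $v=r=0$ is clear. Otherwise, let $t=(1-\eta)r+\eta v>0$, and note that $(1-\eta)(v-r)=v-t$. From $v(u-t)^2/t\ge0$ we get
$$(1-\eta)u^2\phi(v,r)=\frac{u^2v}t-u^2\ge2uv-vt-u^2=(1-\eta)v(v-r)-(u-v)^2,$$
which is (\ref{eq:phi1}).

Now let $g=\sqrt v$ and $m=(1-\eta)\sqrt r+\eta g$, so that $t=m^2+\frac\eta{1-\eta}(g-m)^2$. We claim that $(2g-m)\sqrt t\le g^2$. This is obvious if $m\ge2g$. If not, we may assume $g=1$ by homogeneity. Then $y=(1-m)^2$ lies in $[0,1]$, and
$$(2-m)^2t\le(1-y)^2+\frac{4\eta}{1-\eta}\,y\le(1-y)^2+y\le1.$$
The claim yields $u^2g^2/t\ge2ug^2/\sqrt t-g^2\ge2u(2g-m)-g^2$. Therefore
\begin{align*}
(1-\eta)\bigl[u^2\phi(v,r)+r-v\bigr]=\frac{u^2g^2}t-u^2+t-g^2&\ge(u^2-2um+t)-2(u-g)^2\\
&=(1-\eta)(u-\sqrt r)^2-(2-\eta)(u-g)^2.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
In this proof $c=2+\sqrt2$, so that $c=\sqrt2\,(c-1)$.

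\begin{lemma}\label{lem:psi}
For all $u,g,g',r\ge0$, and with $v=(cg-g')_+/(c-1)$,
$$(u-g')^2-c(u-g)^2\le(c-1)\bigl[(r-v)^2-(u-v)^2\bigr]+\Psi(g',r)-\Psi(g,r).$$
\end{lemma}

\begin{proof}
The left-hand side equals $-(c-1)u^2+2u(cg-g')+g'^2-cg^2$, which is at most
$$(c-1)(2uv-u^2)+g'^2-cg^2=(c-1)\bigl[(r-v)^2-(u-v)^2\bigr]+(c-1)(2rv-r^2)+g'^2-cg^2.$$
Since $2(c-1)v\le(2cg-(c-1)r)_++((c-1)r-2g')_+$, it is enough to prove that
\begin{equation}\label{eq:key}
r\bigl(2cg-(c-1)r\bigr)_++r\bigl((c-1)r-2g\bigr)_+\le(c-1)(r^2+g^2).
\end{equation}
If both terms on the left are positive, their sum is $2(c-1)rg$, and (\ref{eq:key}) holds. If the first term vanishes, the left-hand side is at most $(c-1)r^2$. If only the first term is positive, (\ref{eq:key}) reads $2crg\le(c-1)(2r^2+g^2)$, which follows from $2r^2+g^2\ge2\sqrt2\,rg$.
\end{proof}

We have $\|v_\theta\|_x\le c/(c-1)=\sqrt2$, and hence $\|r_i\|_x\le\sqrt2$. Since $\int\beta_{i,\theta}\d w_i=0$, condition (\ref{eq:beta}) holds. Also, $\beta_{i,\theta}^2(x)\le2\|r_i-v_\theta\|_x^2$.

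Fix $\theta=(f,f')$ and let $q$ be the Dirac mass at $\theta$, so that $K(q,\pi)\le\Delta(f)+\Delta(f')$. Write $v=v_\theta$ and
$$H(x)=\|u-\sqrt{f'}\|_x^2,\quad H'(x)=\|u-\sqrt f\|_x^2,\quad\Gamma_i(x)=\int\bigl(\Psi(\sqrt{f'},r_i)-\Psi(\sqrt f,r_i)\bigr)(x,y)\d\mu(y).$$
By (\ref{eq:phi1}),
\begin{align*}
D_i(x)&\ge(1-2\eta)\|r_i-v\|_x^2-\frac{\|u-v\|_x^2}{1-\eta}\\
&\ge(1-2\eta)\left(\|r_i-v\|_x^2-\|u-v\|_x^2\right)-4\eta\|u-v\|_x^2.
\end{align*}
As $u\ge0$, we have $(c-1)|u-v|\le c|u-\sqrt f|+|u-\sqrt{f'}|$, whence $\|u-v\|_x^2\le4H'(x)+H(x)$. Lemma~\ref{lem:psi} now gives (\ref{eq:cond}) with $\lambda=(1-2\eta)/(c-1)$. By Lemma~\ref{lem:core},
$$U(f'):=\frac{2\eta n}3\Bigl[a\bigl(h^2(s,f')-(c+\eps)h^2(s,f)\bigr)+\gamma(f)-\gamma(f')\Bigr]\esi2\Delta(f)+2\Delta(f').$$
Summing over $f'$ with the weights $e^{-\Delta(f')}$, we obtain $U(\hat s)\esi2\Delta(f)+3\Delta(\hat s)$. The definition of $\hat s$ gives $\frac{2\eta n}3(\gamma(f)-\gamma(\hat s))\ge3\Delta(\hat s)-3\Delta(f)$. Therefore
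$$\frac{2a\eta n}3\bigl[h^2(s,\hat s)-(c+\eps)h^2(s,f)\bigr]\esi5\Delta(f).$$
It remains to choose for $f$ a point where the infimum in the theorem is attained. \qed

\subsection{Proof of Theorem~\ref{thm:random}}
We omit the index $i$, and we first show that $r\le\sqrt{\bar f}$. At a given point, let $E=\{f\in S:3\sqrt f>\bar g\}$, $p=w(E)$ and $m=\sum_{f\in E}w(f)\sqrt f$. Then $m\le\bar g$ and $m\le\sqrt{p\bar f}$, so that
$$2r=3m-p\bar g\le(3-p)\sqrt p\,\sqrt{\bar f}\le2\sqrt{\bar f}.$$
Thus $\|r\|_x\le1$ and $\sum_fw(f)\beta_f=\int(r^2-\bar f)\d\mu\le0$. Since $\|v_f\|_x\le3/2$, we also have $-3/2\le\beta_f\le2$. This proves (\ref{eq:beta}).

Fix $f$ and let $q$ be the Dirac mass at $f$. Write $v=v_f$, $\beta=\beta_f$ and
$$H(x)=\sum_{f'\in S}w(f')\|u-\sqrt{f'}\|_x^2,\qquad H'(x)=\|u-\sqrt f\|_x^2.$$
Expanding the squares gives
$$H-3H'=\int\bigl(-2u^2+2u(3\sqrt f-\bar g)+\bar f-3f\bigr)\d\mu\le\int\bigl(2(2uv-u^2)+\bar f-3f\bigr)\d\mu.$$
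By (\ref{eq:phi1}), $u^2\phi(v,r)\ge2uv-u^2-vr-2\eta(u-v)^2$. Hence
$$D\ge\tfrac12(H-3H')-2\eta\|u-v\|_x^2-\eta\beta^2.$$

We now bound the last two terms. We have $\|u-\bar g\|_x\le\sqrt H$, so that $\|u-v\|_x\le(3\sqrt{H'}+\sqrt H)/2$. Averaging this inequality over $f$ with the weights $w$ gives $\|u-r\|_x\le2\sqrt H$. Moreover,
$$\beta=\langle v-u,r\rangle_x+\langle u,r-u\rangle_x+\tfrac12\int(\bar f-u^2)\d\mu-\tfrac32\int(f-u^2)\d\mu,$$
and the two integrals are at most $2\sqrt H$ and $2\sqrt{H'}$ in absolute value. Therefore $|\beta|\le\frac72\sqrt H+\frac92\sqrt{H'}$. By the Cauchy--Schwarz inequality, $2\|u-v\|_x^2+\beta^2\le(5+32.5)(H+H')$.

Thus (\ref{eq:cond}) holds with $\lambda=1/2$, $c=3$ and $\Gamma_i=0$. The conditional expectation of $h^2(s,\hat s)$ given the data is $(2n)^{-1}\sum_i\bar H_i$, and the result follows by taking expectations in Lemma~\ref{lem:core}. \qed

\subsection{Proof of Theorem~\ref{thm:agg}}
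Here $r_i\in\LL$, and (\ref{eq:beta}) is clear. We may assume that $K(q,\pi)<\infty$. Let
$$H_i(x)=\|u-\sqrt{r_i}\|_x^2,\qquad H'(x)=\int\|u-\sqrt{f_\theta}\|_x^2\d q(\theta).$$
Since $|\beta_{i,\theta}(x)|\le2\|\sqrt{r_i}-\sqrt{f_\theta}\|_x$, we have $\int\beta_{i,\theta}^2\d q\le8(H_i+H')$. By (\ref{eq:phi2}),
$$D_i\ge H_i-2H'-10\eta(H_i+H').$$
Apply Lemma~\ref{lem:core} with $\lambda=1$, $c=2$ and $\Gamma_i=0$. As $f\mapsto h^2(s,f)$ is convex, we get
$$\frac{2a\eta n}3\left[h^2(s,\hat s)-(2+\eps)\int h^2(s,f_\theta)\d q(\theta)\right]\esi2K(q,\pi),$$
which gives both assertions. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $M\ge2$ and $\tau\in(0,1]$, and put $p=(1-\tau)/M$. For $1\le j\le M$, let $B_j=[(j-1)/M,j/M)$ and $f_j=\frac M{M-1}\1_{B_j^c}$. We take $S=\{f_1,\dots,f_M\}$. Note that $\int\sqrt{f_jf_k}=1-1/(M-1)$ for $j\ne k$.

We choose $s$ at random, as follows. Draw $J$ uniformly in $\{1,\dots,M\}$ and cut $B_J$ into $N^2$ equal intervals. Draw $N$ of these intervals independently and uniformly, and let $\sigma$ be the average of the $N$ corresponding uniform densities. Set $s=(1-p)f_J+p\sigma$. Then
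$$h^2(s,S)\le h^2(s,f_J)=h_0:=1-\sqrt{1-p}.$$

Fix an estimator $\hat s$ and let $N\to\infty$. An observation from $\sigma$ is generated by picking one of the $N$ draws, and then a point in the corresponding interval. With probability at least $1-n^2/N$, no draw is picked twice. Replacing repeated draws by fresh ones shows that the law of $(J,Y_1,\dots,Y_n)$ converges in total variation to the law under which, given $J$, the $Y_i$ are independent with density
$$\bar s_J=(1-p)f_J+pM\1_{B_J}.$$
The draws that were picked carry at most $n/N$ of the mass of $\sigma$. The others are still uniform given $J$, the picks and $\hat s$, so they cover any fixed point with probability at most $1/N$. The Cauchy--Schwarz inequality then gives $\E\int\sqrt{\hat s\sigma}\le\sqrt{n/N}+\sqrt{1/N}$. Consequently,
$$h^2(s,\hat s)=\ell(J,\hat s)-\sqrt p\int\sqrt{\hat s\sigma},\qquad\text{where}\quad\ell(j,t)=\frac p2+\frac12\left\|\sqrt{(1-p)f_j}-\sqrt t\right\|^2,$$
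and the last integral tends to $0$ in mean. It is therefore enough to prove the inequalities, with some margin, for the loss $\ell(J,\hat s)$ under the limiting law. They then hold on average over $s$ for large $N$, and hence for some $s$. We have
$$\ell(j,f_j)=h_0,\qquad\ell(j,f_k)=h_0+\frac{\sqrt{1-p}}{M-1}\quad\text{for }k\neq j.$$

For the first part, take $M=2$, $\tau=2\eps$ and $c=2+\sqrt2$. A wrong choice has loss $\ell=1$. On the other hand, $h_0=1-\sqrt{(1+\tau)/2}\le1/c-\tau/4$, so that $(c+\eps)h_0\le1-\sqrt2\,\eps$. The Hellinger affinity between $\bar s_1$ and $\bar s_2$ is $\sqrt{1-\tau^2}$. By Le Cam's inequality, a wrong choice has probability at least $\frac14(1-\tau^2)^n\ge\frac14e^{-5n\eps^2}$.

For the second part, take $\tau=8\eps$, and let $M$ be the smallest integer such that $(M-1)\log M\ge2n\tau^2$. For $n$ large, $M\ge\eps^{-4}$ and $M\log M\le256n\eps^2$. The $\chi^2$-divergence of $\bar s_j$ from the uniform density is $\tau^2/(M-1)$. Let $\P_0$ be the law of a uniform sample. By the Cauchy--Schwarz inequality, any guess $\hat J$ of $J$ satisfies
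$$\P[\hat J=J]\le\frac1M\sum_{j=1}^M\left(\P_0[\hat J=j]\,e^{n\tau^2/(M-1)}\right)^{1/2}\le M^{-1/4}\le\eps.$$
Note that $h_0\ge p/2$ and $1-p\ge(M-1)/M$. If $\hat s\in S$, it follows that
$$\E[\ell(J,\hat s)]\ge\frac p2+\frac{1-\eps}M=\frac{3-10\eps}{2M}.$$
For a general estimator, let $\rho_j$ be the posterior probability of $\{J=j\}$. Then $\E\sum_j\rho_j^2\le\E\max_j\rho_j\le\eps$. Since the posterior mean minimizes the quadratic risk,
$$\E[\ell(J,\hat s)]\ge\frac p2+\frac{1-p}2\,\E\Bigl[1-\bigl\|\textstyle\sum_j\rho_j\sqrt{f_j}\bigr\|^2\Bigr]\displaystyle=\frac p2+\frac{(1-p)(1-\E\sum_j\rho_j^2)}{2(M-1)}\ge\frac{2-9\eps}{2M}.$$
Finally, $h_0\le(p+p^2)/2\le(1-7\eps)/(2M)$. The two lower bounds thus exceed $(3+\eps)h_0$ and $(2+\eps)h_0$, respectively, by at least $2\eps/M$. Since $\eps/M\ge\log M/(256\eps n)$, the proof is complete. \qed

\subsection{Proof of Theorem~\ref{thm:models}}
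Consider a model $V$ of dimension $d$, and identify it with $\R^d$ by means of a basis. Let $Q_x$ be the matrix of the quadratic form $\|\cdot\|_x^2$ on $V$. For a set $I$ of indices, put
$$\|g\|_I^2=\sum_{i\in I}\|g\|_{X_i}^2,\qquad B_I=\sum_{i\in I}Q_{X_i},\qquad\ell_I(x)=\lim_{\lambda\downarrow0}\tr\bigl(Q_x(B_I+\lambda\,\mathrm{Id})^{-1}\bigr)\in[0,\infty].$$
The leverage $\ell_I(x)$ decreases when $I$ grows. Let $W_I$ be the range of $B_I$, and let $(e_j)$ be a measurably chosen orthonormal basis of $(W_I,\|\cdot\|_I)$. If $\ell_I(x)<\infty$, then $\|\cdot\|_x$ vanishes on the kernel of $B_I$ and $\ell_I(x)=\sum_j\|e_j\|_x^2$.

The first lemma combines a leave-one-out bound with the forward and reverse martingale argument of \citet{ACSZ}.

\begin{lemma}\label{lem:lev}
Let $(X_i)_{i\in I}$ be independent with an arbitrary common law $P$. With probability at least $1-e^{-\xi}$,
$$|I|\int\min(1,\ell_I)\d P\le32d+8\xi.$$
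\end{lemma}

\begin{proof}
Write $[t]=\{1,\dots,t\}$, and assume that $I=[k]$ with $k\ge1$. Let $\Lambda_t=\int\min(1,\ell_{[t]})\d P$ and $Z_t=\min(1,\ell_{[t-1]}(X_t))$. The sums over $t$ below range over $k/2<t\le k$.

The conditional mean of $Z_t$ given $X_1,\dots,X_{t-1}$ is $\Lambda_{t-1}\ge\Lambda_k$. Since $e^{-z}\le1-z/2$ on $[0,1]$, we obtain $k\Lambda_k/4\esi\sum_tZ_t$.

Let $B$ be positive definite and $Q$ positive semi-definite. If $\mu_j$ are the eigenvalues of $B^{-1/2}QB^{-1/2}$, then
$$\tr\bigl(Q(B+Q)^{-1}\bigr)=\sum_j\frac{\mu_j}{1+\mu_j}\ge\frac12\min\bigl(1,\tr(QB^{-1})\bigr).$$
Apply this with $Q=Q_{X_i}$ and $B=B_{[t]\setminus\{i\}}+\lambda\,\mathrm{Id}$, sum over $i\le t$, and let $\lambda\downarrow0$. We get
$$\sum_{i\le t}\min\bigl(1,\ell_{[t]\setminus\{i\}}(X_i)\bigr)\le2d.$$
Let $\mathcal G_t$ be the $\sigma$-field of the events that are invariant under permutations of $X_1,\dots,X_t$. By exchangeability, $\E[Z_t\mid\mathcal G_t]\le2d/t\le4d/k$. The variables $Z_{t'}$ with $t'>t$ are $\mathcal G_t$-measurable, and $e^z\le1+2z$ on $[0,1]$. Conditioning successively, starting from the smallest $t$, gives $\sum_tZ_t\esi8d$. The average of the two relations is $k\Lambda_k/8\esi4d$.
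\end{proof}

The second lemma is a fixed design bound, obtained by the testing method of \citet{Birge}.

\begin{lemma}\label{lem:fixed}
There is an estimator $\tilde g_I\in W_I$, based on $(X_i,Y_i)_{i\in I}$, with the following property. For all $g^*\in V$ and $\xi>0$, conditionally on the $X_i$ and with probability at least $1-e^{-\xi}$,
$$\|\tilde g_I-g^*\|_I^2\le C\left(\|u-g^*\|_I^2+d+\xi\right).$$
\end{lemma}

\begin{proof}
In this proof, expectations are conditional on the $X_i$. For $g,g'\in V$, put $v=g_+$, $v'=g'_+$ and $\psi=(v-v')/(v+v')$, with $0/0=0$. Define the antisymmetric statistic
$$T(g,g')=\sum_{i\in I}\psi(X_i,Y_i)-\tfrac14\left(\|v\|_I^2-\|v'\|_I^2\right)-\tfrac18\left(\|g_-\|_I^2-\|g'_-\|_I^2\right).$$
With $\bar v=(v+v')/2$, we have pointwise
\begin{align*}
\psi u^2-\tfrac14(v^2-v'^2)&=(v-v')(u-\bar v)+\psi(u-\bar v)^2\\
&\ge(v-v')(u-\bar v)-(u-\bar v)^2=\tfrac14(v-v')^2-(u-v)^2,
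\end{align*}
and $\psi^2u^2\le2(u-v)^2+2(v-v')^2$. Using $e^{-z}\le1-z+z^2$ for $|z|\le1$, we deduce that
\begin{align*}
\log\E\bigl[e^{-T(g,g')/16}\bigr]&\le-\tfrac1{128}\left(\|v-v'\|_I^2+\|g'_-\|_I^2-\|g_-\|_I^2-9\|u-v\|_I^2\right)\\
&\le-\tfrac1{384}\|g-g'\|_I^2+\|u-g\|_I^2.
\end{align*}
The last line follows from $(g-g')^2\le3((v-v')^2+g_-^2+(g'_-)^2)$ and $(u-v)^2+g_-^2\le(u-g)^2$.

Let $\mathcal R$ be the lattice generated by $(e_j)$. For $g\in\mathcal R$, set
$$\delta(g)=\sup\left\{\|g'-g\|_I^2:g'\in\mathcal R,\ T(g,g')\le0\right\}.$$
This quantity is an integer or $+\infty$, so it has a minimizer $\tilde g_I$. Choose $g_0\in\mathcal R$ with $\|g_0-g^*\|_I^2\le d/4$. By antisymmetry, $\|\tilde g_I-g_0\|_I^2\le\max(\delta(\tilde g_I),\delta(g_0))=\delta(g_0)$. Markov's inequality and a union bound over $g'$ give
$$\P[\delta(g_0)>t]\le\exp\left(\|u-g_0\|_I^2-\frac t{768}\right)\Bigl(\sum_{k\in\mathbb Z}e^{-k^2/768}\Bigr)^d,$$
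and the lemma follows.
\end{proof}

\noindent\emph{The estimator.} We may assume that $n\ge2$, and we put $m=\lfloor n/2\rfloor$. For $g\in V$, let
$$\Pi(g)(x,y)=\frac{g_+(x,y)}{\max(1,\|g_+\|_x)}.$$
Then $\Pi(g)^2\in\LL$. For each $x$, the map $\Pi$ is the composition of two projections onto convex sets that contain $u(x,\cdot)$. Hence
\begin{equation}\label{eq:proj}
\|u-\Pi(g)\|_x^2\le\min\left(2,\|u-g\|_x^2\right).
\end{equation}
For $g\in W_I$ and $t>0$, let $\mathcal N_I(g,t)$ be the law of $g+t\sum_j\zeta_je_j$, where the $\zeta_j$ are independent standard Gaussian variables.

We define a prior $\pi$ on triples $\theta=(V,I,g)$ as follows. Draw $V$ with probability proportional to $e^{-\Delta(V)}$. Draw $I$ uniformly among the $2^m$ subsets of $\{1,\dots,m\}$. Then draw $g$ from $\mathcal N_I(\tilde g_I,1/\eps)$, computed in the model $V$. Set $f_\theta=\Pi(g)^2$, and let $\hat s$ be the estimator of Theorem~\ref{thm:agg} built on the last $n-m$ observations.

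\medskip\noindent\emph{Good subsamples.} Fix $V$, of dimension $d$, and $g^*\in V$ such that $b:=\|u-g^*\|^2\le1$. This restriction is harmless, since $0\in V$. As $h^2\le1$, we may also assume that $\xi\le m/8$. Put
$$z(x)=\|u-g^*\|_x^2,\qquad G=\{z\le2/\eps^2\},\qquad I_0=\{i\le m:X_i\in G\},$$
and $\Sigma=\sum_{i\le m}\min(1,\eps^2z(X_i)/2)$. Then
$$m-|I_0|\le\Sigma,\qquad\eps^2\|u-g^*\|_{I_0}^2\le2\Sigma.$$
From $e^t\le1+2t$ on $[0,1]$ we get $\Sigma\esi m\eps^2b$. Moreover $P_X(G)\ge1/2$, so Hoeffding's inequality gives $\P[|I_0|<m/4]\le e^{-m/8}$. With probability at least $1-2e^{-\xi}$, we therefore have
\begin{equation}\label{eq:event}
\Sigma\le m\eps^2b+\xi\qquad\text{and}\qquad|I_0|\ge m/4.
\end{equation}

There are at least $2^{|I_0|-1}$ subsets $I\subset I_0$ such that $|I|\ge|I_0|/2$. Given $I_0$, the variables $(X_i)_{i\in I}$ are independent with law $P_X(\cdot\mid G)$. We call such a subset good if it satisfies both the conclusion of Lemma~\ref{lem:lev} for this law and the conclusion of Lemma~\ref{lem:fixed}. Each of these subsets fails to be good with conditional probability at most $2e^{-\xi}$. By Markov's inequality, at least half of them are good with probability at least $1-4e^{-\xi}$. From now on we work on the intersection of this event with (\ref{eq:event}). The family $\mathcal I$ of good subsets then satisfies $|\mathcal I|\ge2^{m-\Sigma-2}$, and its members satisfy $|I|\ge m/8$.

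\medskip\noindent\emph{Conclusion.} Let $g_I^*$ be the projection of $g^*$ onto $W_I$ along the kernel of $B_I$. Let $q$ be the law of $(V,I,g)$ when $I$ is uniform on $\mathcal I$ and $g$ has law $\mathcal N_I(g_I^*,1)$. The chain rule and the formula for the divergence between Gaussian laws give
\begin{align}
K(q,\pi)&\le\Delta(V)+(\Sigma+2)\log2+d\log(1/\eps)+\frac{\eps^2}2\max_{I\in\mathcal I}\|\tilde g_I-g^*\|_I^2\notag\\
&\le\Delta(V)+C\left(d\log(e/\eps)+n\eps^2b+\xi\right).\label{eq:KL}
\end{align}
If $\ell_I(x)<\infty$, the mean of $\|u-g\|_x^2$ under $\mathcal N_I(g_I^*,1)$ equals $z(x)+\ell_I(x)$. By (\ref{eq:proj}), the mean of $\|u-\Pi(g)\|_x^2$ is thus at most $\min(2,z(x)+\ell_I(x))$ for every $x$. Since $z>2$ outside $G$, this is at most $z(x)+2\min(1,\ell_I(x))\1_G(x)$. Integrating with respect to $P_X$, and using that the subsets in $\mathcal I$ are good, we obtain
\begin{equation}\label{eq:bias}
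\int h^2(s,f_\theta)\d q(\theta)\le\frac b2+\frac{8(32d+8\xi)}m.
\end{equation}

We apply Theorem~\ref{thm:agg} conditionally on the first $m$ observations, and we insert (\ref{eq:KL}) and (\ref{eq:bias}). With probability at least $1-7e^{-\xi}$,
$$h^2(s,\hat s)\le(2+C'\eps)\,\frac b2+C\,\frac{\Delta(V)+d\log(e/\eps)+\xi}{\eps n},$$
where $C'\ge1$. Now run the construction with $\eps/C'$ in place of $\eps$, replace $\xi$ by $\xi+\log7$, and choose $V$ and $g^*$ so as to approach the infimum in the theorem within $1/n$. Since $d\ge1$, the additional terms are absorbed by $L$. The bound in expectation follows by integrating over $\xi$. \qed

\end{document}
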